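\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[left=3cm,right=3cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\Pot{{\mathcal P}}
\def\Rem{{\mathcal R}}
\def\p{{\mathbf p}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title[Large data for Vlasov--Poisson with a trapping potential]{Large data solutions for the Vlasov--Poisson system with a trapping potential: decay in low dimensions and blow-up in high dimensions}
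\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of arbitrary size to the repulsive Vlasov--Poisson system on $\R^n$ with the external potential $\frac{-|x|^2}{2}$. In dimensions two and three, we prove that every localized classical solution is global, scatters, and has a spatial density that decays at the sharp rate $(e^t+|x|)^{-n}$. A theorem of Katriadakis gives the same conclusion in dimension four for compactly supported data. Both results rest on a decay criterion valid in every dimension and for both signs of the interaction. We then show that the large data statement is false in high dimensions: for every $m$ and every sufficiently large $n$, there is a compactly supported datum of class $C^m$ whose solution blows up in finite time. The construction also applies to the repulsive Vlasov--Poisson system without external potential.
\end{abstract}

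\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we are concerned with solutions $f(t,x,v)\geq0$ of arbitrary size to the \emph{Vlasov--Poisson system with the trapping potential $\frac{-|x|^2}{2}$}, namely
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+x\cdot\nabla_vf-\mu\nabla_x\phi\cdot\nabla_vf=0,\\
\Delta_x\phi=\rho,\qquad \rho(t,x):=\int_{\R^n}f(t,x,v)\,dv,\\
f(0,x,v)=f_0(x,v),
\end{cases}
\end{equation}
where $t\geq0$, $x,v\in\R^n$, and $n\geq2$. The particles attract each other if $\mu=1$ and repel each other if $\mu=-1$. The flow of the linearized system is hyperbolic. Its orbits escape exponentially fast, except for those in the trapped set $\{x+v=0\}$.

A.~Velozo Ruiz and R.~Velozo Ruiz \cite{VV23} studied \eqref{VP} near vacuum. They used the norm
$$\E_N[f]:=\sum_{|\alpha|\leq N}\|Z^\alpha f\|_{L^1_{x,v}},$$
where $Z^\alpha$ ranges over the products of $|\alpha|$ of the vector fields $e^{t}(\partial_{x^i}+\partial_{v^i})$, $e^{-t}(\partial_{x^i}-\partial_{v^i})$, the scaling $x\cdot\nabla_x+v\cdot\nabla_v$, and the simultaneous rotations of $x$ and $v$. Their main theorem states that if $n\geq3$, $N\geq2n$, and $\E_N[f_0]$ is small, then the solution is global, $\E_N[f(t)]$ stays bounded, and $|\partial_x^\alpha\rho|\lesssim(e^t+|x|)^{-n-|\alpha|}$ for $|\alpha|\leq N-n$. They obtained the same decay in dimension two with a modified norm.

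When $\mu=-1$, both forces push the particles apart, and one may hope that no smallness is needed. We show that this is true in dimensions two, three and four, and false in high dimensions.

\subsection{The main results}
Write $z=(x,v)$. For $N\geq1$, let $\D_N$ be the set of non-negative $f_0\in C^N(\R^{2n})$ such that
$$\sum_{|\alpha|\leq N}\sup_z\jb{z}^M|\partial^\alpha_z f_0(z)|<\infty,\qquad M:=2n+N+2.$$

\begin{theorem}\label{thm_decay}
Let $\mu=-1$, $N\geq1$, and $f_0\in\D_N$. Suppose that $n\in\{2,3\}$, or that $n=4$ and $f_0$ has compact support. Then the solution of \eqref{VP} is global, and it has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Decay in space and time: there is $C=C(f_0)$ such that, for $|\alpha|\leq N-1$,
$$|\partial_x^\alpha\rho(t,x)|\leq\frac{C}{(e^t+|x|)^{n+|\alpha|}}.$$
\item Global energy bound: if $n\geq3$, then $\sup_{t\geq0}\E_N[f(t)]<\infty$.
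\item Scattering: there are bounded continuous functions $g_\infty$ and $\Theta$, with $\Theta=0$ if $n\geq3$, such that, uniformly in $(y,w)\in\R^{2n}$,
$$\lim_{t\to\infty}f\big(t,\,e^ty,\,e^ty+e^{-t}(w+t\Theta(y))\big)=g_\infty(y,w).$$
\end{enumerate}
\end{theorem}

The proof uses the next result, which replaces smallness by a necessary and sufficient condition.

\begin{theorem}\label{thm_criterion}
Let $n\geq2$, $\mu\in\{1,-1\}$, and $N\geq1$. A global solution of \eqref{VP} with $f_0\in\D_N$ has the properties (i)--(iii) if and only if $\|\rho(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

Our last theorem shows that some restriction on the dimension is necessary in Theorem \ref{thm_decay}.

\begin{theorem}\label{thm_blowup}
Let $\mu=-1$. For every $m\geq1$ there is $n_0(m)$ such that the following holds for all $n\geq n_0(m)$. There is a non-negative $f_0\in C^m_c(\R^{2n})$ whose classical solution of \eqref{VP} has a finite lifespan $T_*$, and
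$$\limsup_{t\to T_*}\|\rho(t)\|_{L^\infty}=\infty.$$
The same is true for the system without the term $x\cdot\nabla_vf$. One can take $n_0(1)=10^6$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The rate $e^{-nt}$ is attained by every non-zero solution in Theorem \ref{thm_decay}. Indeed, we prove that $e^{nt}\rho(t,e^ty)$ converges in $L^1\cap L^\infty$, and this function has constant mass.
\item Compared with \cite{VV23}, Theorem \ref{thm_decay} needs no smallness and fewer derivatives. On the other hand, it assumes pointwise polynomial decay of $f_0$, where \cite{VV23} only assumes integrability. The case $n=4$ depends on the preprint \cite{Ka26}. No other result here does.
\item To our knowledge, blow-up from compactly supported classical data was not known for the repulsive Vlasov--Poisson system in any dimension.
\item We do not determine the first dimension in which blow-up occurs. Scaling suggests five, where the energy becomes supercritical among solutions with a given $L^\infty$ norm. The range $5\leq n<n_0(1)$ remains open, and so does blow-up from $C^\infty$ data.
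\end{enumerate}
\end{remark}

\subsubsection{Previous results and related methods}
After \cite{VV23}, Bigorgne and the same authors \cite{BVV23} proved small data modified scattering for \eqref{VP} in dimension two. Huang and Kwon \cite{HK26} weakened the assumptions on the small data and constructed wave operators. Their lens transform turns \eqref{VP} into a Vlasov--Poisson system with a time-dependent coupling, which is constant when $n=4$. We use a variant of it. The closest result to Theorem \ref{thm_decay} is due to Huang \cite{Hu26}, who proved large data modified scattering for $\mu=-1$ in dimension one. His proof relies on the one-dimensional identity $\partial_x^2\phi=\rho\geq0$.

Without external potential, large data solutions are global in dimension two \cite{UO78} and in dimension three \cite{Pf92,Sc91,LP91}. Katriadakis \cite{Ka26} recently proved this in dimension four for $\mu=-1$. For $\mu=1$, solutions can blow up when $n\geq4$ \cite{Ho81}. For $\mu=-1$ and $n=3$, Wang \cite{Wa26} has obtained a uniform bound on the velocity support. Pankavich \cite{Pa22} derived scattering in dimensions $n\geq4$ from an assumed decay \emph{rate} of the field. Our energy identity is an analogue of those in \cite{IR96,Pe96}, and Lemma \ref{lem_impulse} adapts the phase space decomposition of \cite{Pf92,Sc91}, in the spirit of \cite{Pal12}.

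The solution in Theorem \ref{thm_blowup} is an infinite sum of layers at separated scales, each of which drives the next. This scheme comes from fluid mechanics; see Tao \cite{Ta16} and C\'ordoba--Mart\'inez-Zoroa \cite{CM24}. For the Vlasov--Poisson system, sparse families of packets or beams appear in recent work on discontinuity of the flow \cite{CJNT26} and on non-uniqueness of weak solutions \cite{NU26}. The interaction between our layers is modelled on a travelling-wave particle accelerator.

\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec_prelim}.} We introduce hyperbolic coordinates and recall some estimates for the force field.
\item \textbf{Section \ref{sec_criterion}.} We prove Theorem \ref{thm_criterion}.
\item \textbf{Section \ref{sec_low}.} We verify its hypothesis in dimensions two, three and four, which proves Theorem \ref{thm_decay}.
\item \textbf{Section \ref{sec_blowup}.} We prove Theorem \ref{thm_blowup}. This section depends only on Section \ref{sec_prelim}.
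\end{itemize}

\section{Preliminaries}\label{sec_prelim}

In this section, we fix notation and collect standard facts. We write $\|\cdot\|_p$ for the $L^p$ norm. In Sections \ref{sec_criterion} and \ref{sec_low}, implicit constants may depend on $f_0$, but not on time.

\subsection{The characteristic flow}
Let $G(x):=x/(|\mathbb S^{n-1}||x|^n)$, and let $E:=-\mu\nabla_x\phi=-\mu\,G*\rho$. The characteristics $(X,V)$ solve $\dot X=V$ and $\dot V=X+E(t,X)$.

We use the standard local theory; see \cite{Ho81}, and \cite{HK26} for the removal of the potential by a change of variables. A datum in $\D_N$ has a unique maximal classical solution on an interval $[0,T_*)$. Its $\D_N$ norm is locally bounded in time. If $T_*<\infty$, then $\|\rho(t)\|_\infty$ is unbounded on $[0,T_*)$.

Define $y:=e^{-t}x$ and $w:=e^t(v-x)$. This change of variables is symplectic. Set
$$g(t,y,w):=f(t,x,v),\qquad \sigma(t,y):=\int g\,dw=e^{nt}\rho(t,e^ty),\qquad F:=-\mu\,G*\sigma.$$
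Then $E(t,x)=e^{-(n-1)t}F(t,y)$, and \eqref{VP} becomes
\begin{equation}\label{eq_g}
\partial_tg+e^{-2t}w\cdot\nabla_yg+e^{-(n-2)t}F\cdot\nabla_wg=0.
\end{equation}
In particular,
\begin{equation}\label{eq_cont}
\partial_t\sigma=-e^{-2t}\,\nabla_y\cdot\int wg\,dw.
\end{equation}

\subsection{Estimates for the force field}
Splitting the convolution at a suitable radius gives
\begin{align}
\|G*\rho\|_\infty&\lesssim\|\rho\|_1^{\frac1n}\|\rho\|_\infty^{1-\frac1n},\label{field0}\\
|G*\rho(x)-G*\rho(x')|&\lesssim\|\rho\|_1^{\frac1{2n}}\|\rho\|_\infty^{1-\frac1{2n}}|x-x'|^{\frac12}.\label{field_half}
\end{align}
The kernel $\nabla G$ has mean zero on spheres. Splitting at two radii $0<\delta\leq\ell$ therefore gives
\begin{equation}\label{field1}
|\nabla G*\rho(x)|\lesssim\delta\sup_{B(x,\delta)}|\nabla\rho|+\Big(1+\log\frac\ell\delta\Big)\sup_{B(x,\ell)}|\rho|+\frac1\ell\,(|G|*|\rho|)(x).
\end{equation}
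In particular,
\begin{equation}\label{field_log}
\|\nabla G*\rho\|_\infty\lesssim(1+\|\rho\|_1+\|\rho\|_\infty)\log(2+\|\nabla\rho\|_\infty).
\end{equation}

\section{Decay of the spatial density}\label{sec_criterion}

In this section, we prove Theorem \ref{thm_criterion}. Clearly (i) implies $\|\rho(t)\|_\infty\to0$. For the converse, we fix a global solution with $f_0\in\D_N$ and $\|\rho(t)\|_\infty\to0$.

\subsection{Almost sharp decay}

\begin{lemma}\label{lem_almost}
For every $\omega\in(0,1)$, we have $\|\rho(t)\|_\infty\lesssim_\omega e^{-n\omega t}$.
\end{lemma}

\begin{proof}
Let $h(t):=\|\rho(t)\|_\infty^{2-1/n}$. By \eqref{field_half} and Young's inequality,
$$|E(t,x)-E(t,x')|\leq(1-\omega^2)|x-x'|+Ch(t).$$
Let $X_1,X_2$ be characteristics that pass through $x$ at a time $t\geq1$, with velocities $v_1,v_2$. The function $\psi:=|X_1-X_2|$ satisfies $\ddot\psi\geq\omega^2\psi-Ch$ in the sense of distributions. Also $\psi(t)=0$ and $\dot\psi(t^-)=-|v_1-v_2|$. We multiply the inequality by $\sinh(\omega s)$ and integrate over $[0,t]$, obtaining
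$$|v_1-v_2|\sinh(\omega t)\leq\omega\psi(0)+C\int_0^th(s)\sinh(\omega s)\,ds.$$
Put $R(t):=\int_0^te^{-\omega(t-s)}h(s)\,ds$. At the point $(t,x)$, the velocities of the characteristics that start in $\{|z|\leq2^j\}$ thus form a set of diameter $\lesssim2^je^{-\omega t}+R(t)$. Hence
$$\|\rho(t)\|_\infty\lesssim\sum_{j\geq0}2^{-jM}\big(2^je^{-\omega t}+R(t)\big)^n\lesssim e^{-n\omega t}+R(t)^n.$$
It follows that $\dot R+\omega R=h\lesssim e^{-(2n-1)\omega t}+R^{2n-1}$. Since $h\to0$, we have $R\to0$. The differential inequality first gives $R\lesssim e^{-\omega t/2}$. As $2n-1\geq3$, it then gives $R\lesssim e^{-\omega t}$.
\end{proof}

\subsection{Estimates for the derivatives}
We write $a\preceq b$ if $a\leq C_\epsilon e^{\epsilon t}b$ for every $\epsilon>0$. Lemma \ref{lem_almost} says that $\|\sigma(t)\|_\infty\preceq1$.

\begin{lemma}\label{lem_deriv}
For $|\alpha|\leq N$, we have $|\partial^\alpha_{y,w}g|\preceq\jb{(y,w)}^{-M}$. If $n\geq3$, then $\preceq$ can be replaced by $\lesssim$.
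\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of \eqref{eq_g}. By \eqref{field0}, we have $\|F\|_\infty\preceq1$. Along a characteristic, $|w(t)-w(0)|\preceq1$ and $|y(t)-y(0)|\lesssim1+|w(0)|$. Thus $\jb{\Phi_t(z)}\preceq\jb z$.

Since $\Phi_t$ is symplectic, $\|D\Phi_t^{-1}\|_\infty=\|D\Phi_t\|_\infty$. Suppose that $1\leq j\leq N$ and $\|D^i\Phi_t\|_\infty\preceq1$ for $1\leq i<j$. The chain rule for $g(t)=g(0)\circ\Phi_t^{-1}$ then gives
\begin{equation}\label{chain}
|\nabla^jg|\preceq(1+\|D^j\Phi_t\|_\infty)\jb{(y,w)}^{-M}.
\end{equation}
So it suffices to prove $\|D^j\Phi_t\|_\infty\preceq1$ for $1\leq j\leq N$.

\textbf{First derivatives.} The linearized flow is
\begin{equation}\label{lin}
\delta\dot y=e^{-2t}\delta w,\qquad\delta\dot w=e^{-(n-2)t}\nabla F\,\delta y.
\end{equation}
Let $a(t):=\int_0^te^{-s}(1+\|\nabla F(s)\|_\infty)\,ds$. The quantity $|\delta y|+e^{-t}|\delta w|$ grows at most by the factor $e^{a(t)}$, so $\|D\Phi_t\|_\infty\lesssim e^{t+a}$. By \eqref{chain} and \eqref{field_log}, we get $\|\nabla F\|_\infty\preceq1+a$. Hence $\dot a\lesssim e^{-t/2}(1+a)$, and $a$ is bounded. Therefore $\|\nabla F\|_\infty\preceq1$ and $\delta y$ is bounded. Now \eqref{lin} gives $\|D\Phi_t\|_\infty\preceq1$.

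\textbf{Higher derivatives.} Let $2\leq j\leq N$, and assume that the derivatives of $\Phi_t$ and $F$ of orders $1,\dots,j-1$ are $\preceq1$. Put $b(t):=1+\sup_{s\leq t}\|\nabla^jF(s)\|_\infty$. The derivatives of $\Phi_t$ of order $j$ solve \eqref{lin} with a source of size $\preceq b$. Duhamel's formula gives $\|D^j\Phi_t\|_\infty\preceq b$. By \eqref{chain}, and by \eqref{field_log} applied to $\nabla^{j-1}\sigma$, we get $b\preceq\log(2+b)$. Thus $b\preceq1$, which closes the induction.

If $n\geq3$, we now know that $e^{-(n-2)t}\|F\|_{C^N}\lesssim e^{-t/2}$. Then $w(t)-w(0)$ and the solutions of \eqref{lin} are bounded, and the sources above are integrable in time. All the bounds for $\Phi_t$ and $g$ become uniform.
\end{proof}

\subsection{Proof of Theorem \ref{thm_criterion}}
By \eqref{eq_cont} and Lemma \ref{lem_deriv}, for $|\alpha|\leq N-1$ we have
$$|\partial_t\partial_y^\alpha\sigma|\lesssim e^{-t}\jb{y}^{n+1-M}=e^{-t}\jb y^{-n-N-1}.$$
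Hence $|\partial^\alpha_y\sigma|\lesssim\jb y^{-n-|\alpha|}$, which is (i). Moreover, $\sigma(t)$ converges in $L^1\cap L^\infty$ at the rate $e^{-t}$. By \eqref{field0}, $F(t)$ converges uniformly to some $F_\infty$ at the same rate.

In the variables $(y,w)$, the first two families of vector fields in $\E_N$ become $\partial_{y^i}$ and $e^{-2t}\partial_{y^i}-2\partial_{w^i}$. The scaling and the rotations keep their form. Since $M>2n+N$, Lemma \ref{lem_deriv} gives (ii).

If $n\geq3$, then \eqref{eq_g} gives $|\partial_tg|\lesssim e^{-t/2}$, and (iii) follows. If $n=2$, we take $\Theta=F_\infty$. The time derivative of $g(t,y,w+tF_\infty(y))$ is the value of
$$-e^{-2t}w\cdot\nabla_yg+(F_\infty-F)\cdot\nabla_wg$$
at the shifted point. This is again $O(e^{-t/2})$, and (iii) follows.\qed

\section{Large data solutions in dimensions two, three and four}\label{sec_low}

In this section, we prove Theorem \ref{thm_decay}, so $\mu=-1$. By Theorem \ref{thm_criterion} and the local theory, it suffices to show that $\|\rho(t)\|_\infty$ is bounded on $[0,T_*)$ and tends to zero.

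\subsection{The energy estimate}
Let $\K(t):=\iint|v-x|^2f\,dx\,dv$. The usual interpolation inequality, with $v$ replaced by $v-x$, gives $\|\rho\|_{(n+2)/n}\lesssim\K^{n/(n+2)}$.

\begin{lemma}\label{lem_energy}
If $n=2$, then $\K$ is bounded and integrable on $[0,T_*)$. If $n=3$, then $\K(t)\lesssim e^{-t}$.
\end{lemma}

\begin{proof}
Let $U$ be the fundamental solution of $-\Delta$, and put $\Pot:=\int\sigma\,(U*\sigma)\,dy$ and $J:=\int wg\,dw$. We have $e^{2t}\K=\iint|w|^2g$. By \eqref{eq_g} and \eqref{eq_cont},
$$\frac{d}{dt}(e^{2t}\K)=2e^{-(n-2)t}\int F\cdot J\,dy=-e^{(4-n)t}\dot\Pot.$$
If $n=3$, this says that $\frac d{dt}(e^t\K+\Pot)=-e^t\K\leq0$. Since $\Pot\geq0$, the claim follows.

If $n=2$, it says that $\K+2\int_0^t\K+\Pot$ is constant. In this case $\Pot\geq-C\int|y|\sigma\,dy$. By \eqref{eq_cont}, we have $\frac d{dt}\int|y|\sigma\,dy\lesssim e^{-t}\K^{1/2}$. Hence $\K+2\int_0^t\K\lesssim1+(\int_0^t\K)^{1/2}$, and the claim follows.
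\end{proof}

Along a characteristic, $W:=V-X$ satisfies $\dot W=-W+E(t,X)$. Define
$$p(t):=e^{-t}+\sup_X\int_0^te^{-(t-s)}|E(s,X(s))|\,ds,$$
where the supremum is over all characteristics. Then $|W(t)|\leq p(t)(1+|W(0)|)$, so
\begin{equation}\label{eq_p}
f(t,x,v)\lesssim\Big\langle\frac{v-x}{p(t)}\Big\rangle^{-M},\qquad\|\rho(t)\|_\infty\lesssim p(t)^n.
\end{equation}

\subsection{The two-dimensional case}
By H\"older's inequality, conservation of mass, and \eqref{eq_p},
$$\|E\|_\infty\lesssim\|\rho\|_{4/3}^{1/2}\|\rho\|_4^{1/2}\lesssim\|\rho\|_2^{1/2}\|\rho\|_\infty^{1/4}\lesssim\K^{1/4}p^{1/2}.$$
Thus $\|E\|_\infty\leq\frac12p+C\K^{1/2}$. Gr\"onwall's lemma gives
$$p(t)\leq e^{-t/2}+C\int_0^te^{-(t-s)/2}\K(s)^{1/2}\,ds.$$
By Lemma \ref{lem_energy}, $p$ is bounded, so $T_*=\infty$. Since $\K$ is integrable, $p(t)\to0$. We conclude by \eqref{eq_p}.

\subsection{The three-dimensional case}
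For an interval $I$, let $Q(I):=\sup_X\int_I|E(t,X(t))|\,dt$.

\begin{lemma}\label{lem_impulse}
Let $I\subset[0,T_*)$ be a compact interval of length at most one. Then $Q(I)\lesssim L$, where $L:=\log(2+\sup_Ip)$.
\end{lemma}

\begin{proof}
Let $I'=[t_1,t_1+\Delta]\subset I$ satisfy $Q(I')\leq1$. We claim that $Q(I')\lesssim(\Delta L)^{1/2}$. By continuity in $\Delta$, the claim implies that $Q(I')\leq1$ whenever $\Delta\leq c/L$, and the lemma follows.

Fix a characteristic $(X_*,V_*)$ and a number $\Lambda>0$. For a point $(t,x,v)$, put
$$a:=|v-x|,\qquad b:=|v-x-W_*(t)|,\qquad d:=|x-X_*(t)|.$$
We estimate $\int_{I'}\iint fd^{-2}\,dx\,dv\,dt$ by splitting the domain into three regions.

\textbf{The region $\min(a,b)\leq20$.} The density of this part of $f$ is bounded in $L^1\cap L^\infty$. It contributes $O(\Delta)$.

\textbf{The region $a,b>20$ and $d\leq\Lambda a^{-2}b^{-1}$.} We use \eqref{eq_p} and integrate in $x$ with $v-x$ fixed. At each time, the contribution is
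$$\lesssim\Lambda\int_{a,b>20}\jb{a/p}^{-M}a^{-2}b^{-1}\,d(v-x).$$
The part $b\geq a/2$ of the last integral is $O(L)$. On the part $b<a/2$ we have $b\lesssim a\approx|W_*|$, so it is $O(1)$. The region contributes $O(\Delta\Lambda L)$.

\textbf{The remaining region.} Consider a characteristic $X$ that visits this region during $I'$. Let $a_1,b_1$ be its values of $a,b$ at time $t_1$. On $I'$, the vectors $e^{t-t_1}W$ and $e^{t-t_1}W_*$ each vary by at most $3$. Hence $a\approx a_1$ and $b\approx b_1\geq14$ throughout $I'$. The curve $e^{t_1-t}(X-X_*)$ has velocity $e^{t_1-t}(W-W_*)$, whose component in one fixed direction is $\gtrsim b_1$. Therefore
$$\int_{I'}\mathbf 1_{\{d>r\}}\,d^{-2}\,dt\lesssim\frac1{rb_1}\qquad\text{for every }r>0.$$
With $r\approx\Lambda a_1^{-2}b_1^{-1}$, the right-hand side is $O(a_1^2/\Lambda)$. Since the flow preserves measure, the region contributes $O(\K(t_1)/\Lambda)=O(1/\Lambda)$.

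Choosing $\Lambda=(\Delta L)^{-1/2}$ proves the claim.
\end{proof}

Summing over unit intervals, we find that $p(t)\lesssim\log(2+\sup_{s\leq t}p(s))$. So $p$ and $\|\rho\|_\infty$ are bounded, and $T_*=\infty$. By Lemma \ref{lem_energy},
$$\|E\|_\infty\lesssim\|\rho\|_{5/3}^{5/9}\|\rho\|_\infty^{4/9}\lesssim e^{-t/3}.$$
Hence $p(t)\to0$, and we conclude by \eqref{eq_p}.

\subsection{The four-dimensional case}
We use \cite[Theorem 1.2]{Ka26}: \emph{for every non-negative datum in $C^1_c(\R^8)$, the classical solution of the repulsive Vlasov--Poisson system on $\R^4$, without external potential, is global}. In the time variable $s=(1-e^{-2t})/2$, equation \eqref{eq_g} with $n=4$ is exactly this system. Its solution has bounded density for $s\in[0,1/2]$. Thus $f$ is global, and $\|\rho(t)\|_\infty\lesssim e^{-4t}$. This completes the proof of Theorem \ref{thm_decay}.\qed

\section{Blow-up in high dimensions}\label{sec_blowup}

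In this section, we prove Theorem \ref{thm_blowup}. We write the external force as $\kappa x$, with $\kappa\in\{0,1\}$. The system is reversible, so we may construct a solution $f=\sum_{k\geq1}f_k$ on an interval $(0,T_0]$ that is singular at $t=0$.

The mechanism is as follows. The layer $f_k$ consists of about $V_k^{n/4}$ streams of speed $V_k$, where $V_k\to\infty$. At times of order $T_k\to0$, these streams overlap around each of the faster streams of $f_{k+1}$. They leave a moving cavity around it, in which the field is nearly uniform and brings that stream almost to rest. The overlap multiplies the density by the number of streams, while every loss is a power of $V_k$ that does not depend on $n$. For large $n$, the layers can therefore be small in $C^m$.

The notation of Sections \ref{sec_criterion} and \ref{sec_low} is no longer in force. Implicit constants depend only on $n$ and $m$, and we assume $n\geq10^6$. The number $V_0$ is chosen last, so large that it absorbs all such constants.

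\subsection{The scales and the reference curves}
Set $V_{k+1}:=V_k^{1.001}$ and $T_k:=V_k^{-2000}$ for $k\geq0$. Then
\begin{equation}\label{scales}
V_{k+1}T_k\leq V_k^{-1/2}\,T_{k-1}\qquad(k\geq1).
\end{equation}
Split $\R^n$ into orthogonal subspaces of dimensions $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $H_k$ be the first one for odd $k$ and the second one for even $k$, and let $d_k:=\dim H_k$. Choose a finite set $W_k\subset\{w\in H_k:|w|=V_k\}$ with the following properties.
\begin{itemize}
\item It is $V_k^{1/2}$-separated, and $N_k:=\#W_k\approx V_k^{(d_k-1)/2}$.
\item It is partitioned into triples $(w_1,w_2,w_3)$ with $|w_i-V_ke_i|\leq V_k/10$, where $e_1,e_2,e_3\in H_k$ are fixed orthonormal vectors.
\end{itemize}
For instance, take a maximal separated subset of one spherical cap and two rotated copies of it.

When $k\geq1$ is fixed, we abbreviate
$$u:=V_k,\qquad V:=V_{k+1},\qquad K:=V/u=u^{1/1000},\qquad\ell:=K^{15},\qquad\tau:=\ell/u.$$
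We write $x^\perp$ for the projection of $x$ onto $H_k=H_{k+1}^\perp$. In \emph{$k$-units}, lengths and times are measured in multiples of $T_k$. Velocities are then unchanged, forces are multiplied by $T_k$, and distribution functions are multiplied by $T_k^2$. The self-consistent field is still $G*\rho$. \emph{We use $k$-units unless we say otherwise.}

Fix a smooth function $h$ with $0\leq h'\leq1$, $h(t)=t$ for $t\leq3$, and $h'(t)=0$ for $t\geq4$. The \emph{reference curves} and the \emph{active region} are
$$X_b(t):=h(t)\,b\quad(b\in W_{k+1}),\qquad\A_k:=\{1\leq t\leq6,\ V\leq|x|\leq5V\}.$$
The time intervals of different active regions are disjoint. Since all $b\in W_{k+1}$ have the same length,
\begin{equation}\label{separated}
|X_b(t)-X_{b'}(s)|\geq V^{1/2}\qquad\text{for }b\neq b'\text{ and }s,t\in[1,6].
\end{equation}

\subsection{The admissible fields}
The next definition contains exponents $B_j\geq2000(j+1)+2$, for $2\leq j\leq m$. They do not depend on $n$, and they are fixed in Subsection \ref{sub_closing}.

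\begin{definition}
Let $(E_k)_{k\geq1}$ be gradient vector fields on $\R^n$ that depend on the original time in $(0,T_0]$. Assume that they are continuous together with their $x$-derivatives of order at most $m$. The sequence is \emph{admissible} if the following holds for every $k$.
\begin{enumerate}[label=(A\arabic*)]
\item In the original units, $|\nabla^jE_k|\leq u^{-1}$ outside $\A_k$ for $0\leq j\leq m$, and $|\nabla^jE_k|\leq u^{B_j}$ everywhere for $2\leq j\leq m$.
\item For $1\leq t\leq6$, we have $|E_k|+\ell|\nabla E_k|\leq K^5u\jb{x^\perp/\ell}^{-3}$.
\item For $b\in W_{k+1}$, put $\Rem_b(t,\xi):=E_k(t,X_b(t)+\xi)-\ddot X_b(t)$. For $1\leq t\leq6$ and $|\xi|\leq\ell/4$,
$$|\nabla\Rem_b(t,\xi)-\nabla\Rem_b(t,0)|\leq\frac{|\xi|}K,\qquad\Big|\int_1^t\Rem_b(t',0)\,dt'\Big|+\Big|\int_1^t\nabla\Rem_b(t',0)\,dt'\Big|\leq\frac1K.$$
\end{enumerate}
\end{definition}

We use the topology of locally uniform convergence of each $E_k$ and of its $x$-derivatives up to order $m$. The admissible sequences form a closed convex subset of a Fr\'echet space. Let $\chi$ be a smooth radial function that equals $1$ for $|x|\leq1$ and $0$ for $|x|\geq2$. The fields
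$$E_k=\sum_{b\in W_{k+1}}\nabla\Big[\chi\Big(\frac{x-X_b}\ell\Big)\,\ddot X_b\cdot(x-X_b)\Big]$$
are admissible, so this set is not empty.

From now on we fix an admissible sequence. In the original units, set $\F:=\kappa x+\sum_kE_k$. This force has a symplectic flow of class $C^m$. By (A1), in the original units and inside the unit ball, the \emph{background} is $O(1)$ together with its derivatives up to order $m$. By the background at a point we mean $\F$ without the term $E_j$, if any, whose active region contains the point.

By \eqref{scales}, the set $\{0<t\leq7,\ V\leq|x|\leq5V\}$ meets no active region other than $\A_k$. On this set $\jb{x^\perp/\ell}^{-3}\gtrsim u^{-3}\gg T_k$, so (A2) gives
\begin{equation}\label{envelope}
|\F|+\ell|\nabla\F|\lesssim K^5u\jb{x^\perp/\ell}^{-3}.
\end{equation}

\subsection{The characteristics of a layer}
A \emph{label} of layer $k$ is a tuple $(b,w,s,y,v)$ with
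$$b\in W_{k+1},\qquad w\in W_k,\qquad s\in[2,5],\qquad|y|\leq4\ell,\qquad|v-w|\leq1.$$
The corresponding \emph{characteristic of layer $k$} is the solution of $\ddot Y=\F(t,Y)$ with
$$Y(7)=X_b(s)+y+(7-s)v,\qquad\dot Y(7)=v.$$

\begin{lemma}\label{lem_char}
Let $Y$ be a characteristic of layer $k$.
\begin{enumerate}[label=(\roman*)]
\item For $0<t\leq T_{k-1}/T_k$, we have
$$|\dot Y(t)-w|\lesssim K^5\ell,\qquad|Y(t)-X_b(s)-y-(t-s)w|\lesssim K^5\tau\,(\ell+u|t-s|).$$
\item If $k\geq2$, then in $(k-1)$-units we have $|Y-hw|+|\dot Y-h'w|\lesssim1$ for $1\leq t\leq6$. At all later times, $|\dot Y|\lesssim1$.
\item In the original units, $Y$ stays in the unit ball and meets no active region other than $\A_k$ and $\A_{k-1}$. The differential of the flow along $Y$, between any two times, has norm at most $u^{4003}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow $Y$ through four periods. In each one we also bound the solutions of the linearized equation $\ddot\zeta=\nabla\F(t,Y)\zeta$.

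\textbf{The period $0<t\leq7$.} We go backwards from $t=7$, under the bootstrap assumption that the position error in (i) is at most $\ell+u|t-s|/2$. Then $|Y|=|X_b(s)|+O(u)$ lies in $[V,5V]$, and $\jb{Y^\perp/\ell}\gtrsim\jb{(t-s)/\tau}$. By \eqref{envelope},
$$|\ddot Y|+\ell|\nabla\F(t,Y)|\lesssim K^5u\jb{(t-s)/\tau}^{-3}.$$
Two integrations give (i). This improves the assumption, since $K^5\tau=K^{20}/u\ll1$.

We also get $\int_0^7(\tau+|t-s|)|\nabla\F(t,Y)|\,dt\lesssim K^5\tau\ll1$. Gr\"onwall's lemma gives
$$\frac{|\zeta(t)|}{\tau+|t-s|}+|\dot\zeta(t)|\lesssim\frac{|\zeta(s)|}\tau+|\dot\zeta(s)|.$$
So the linearized flow from time $s$ has norm $O(u)$. It is symplectic, so the flow between any two times has norm $O(u^2)$.

\textbf{The period $7\leq t\leq T_{k-1}/T_k$.} Only the background acts. The velocity changes by $O(T_0)$, so $|\dot Y-w|\leq2$ and (i) persists. If $k=1$, we have reached the final time.

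\textbf{The period $1\leq t\leq6$ in $(k-1)$-units.} Here $hw$ is a reference curve. Put $\xi:=Y-hw$. By the previous step and \eqref{scales}, we have $|\xi(1)|\leq3$ and $|\dot\xi(1)|\leq2$. Let $\delta:=V_{k-1}/V_k$. By (A3) for $E_{k-1}$,
$$\ddot\xi=\Rem_w(t,0)+\nabla\Rem_w(t,0)\,\xi+O\big(\delta(1+|\xi|^2)\big).$$
The two coefficients on the right have primitives of size at most $\delta$. We integrate in time, and integrate the second term by parts. This gives
$$|\dot\xi(t)-\dot\xi(1)|\lesssim\delta\,\big(1+\sup\nolimits_{[1,t]}(|\xi|+|\dot\xi|)\big)^2.$$
By continuity, $|\xi|+|\dot\xi|\lesssim1$ on $[1,6]$. Consequently $\nabla\F(t,Y)$ also has a primitive of size $O(\delta)$. The same integration by parts shows that the linearized flow is $O(1)$.

\textbf{Later times.} We return to the original units. At time $6T_{k-1}$ we have $|\dot Y|\lesssim1$, because $h'(6)=0$. As long as only the background acts, $|\dot Y|\lesssim1$ and $|Y|\lesssim V_kT_{k-1}+t$. During the time interval of $\A_j$, with $j\leq k-2$, this gives $|Y|\lesssim T_j$ by \eqref{scales}. But $|x|\geq V_{j+1}T_j$ on $\A_j$. So $Y$ meets no further active region.

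In the original units, the linearized flow is $O(u^2/T_k)$ in the first period and $O(1/T_{k-1})$ in the third. It is $O(1)$ in the other two. This proves (iii).
\end{proof}

Let $\Omega_k(t,x)$ be the set of velocities $\dot Y(t)$ of the characteristics of layer $k$ with $Y(t)=x$.

\begin{lemma}\label{lem_fibre}
The Lebesgue measure of $\Omega_k(t,x)$ satisfies
$$|\Omega_k(t,x)|\lesssim N_k\jb{x^\perp/\ell}^{-4}\quad\text{for }t\in[1,6],\qquad|\Omega_k(t,x)|\lesssim N_ku^{-n/10}\quad\text{for }t\notin[1,6].$$
\end{lemma}

\begin{proof}
Suppose first that $t\geq T_{k-1}/T_k$ and $k\geq2$. By Lemma \ref{lem_char}(ii) and the separation of $W_k$, the set $\Omega_k(t,x)$ has diameter $O(1)$. This suffices, because $N_k\gtrsim u^{(n-3)/4}$.

Now let $t\leq T_{k-1}/T_k$. If $Y(t)=x$, Lemma \ref{lem_char}(i) gives $|x^\perp-(t-s)w|\lesssim\ell+K^5\tau u|t-s|$. So the angle between $w$ and the line through $x^\perp$ is $\lesssim\jb{x^\perp/\ell}^{-1}+K^5\tau$. Since $W_k$ is separated and $K^5\tau\leq u^{-1/2}$, the number of possible $w$ is
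\begin{equation}\label{count}
\lesssim N_k\big(\jb{x^\perp/\ell}^{-1}+u^{-1/2}\big)^{d_k-1}.
\end{equation}
Put $R:=\ell u^{1/4}$. If $t\notin[1,6]$, then $|t-s|\geq1$, and so $|x^\perp|\geq R$.

\textbf{The case $|x^\perp|\geq R$.} Each $w$ contributes a set of measure $\lesssim(K^5\ell)^n=u^{n/50}$. Hence
$$|\Omega_k|\lesssim N_k\,u^{-(n-3)/8+n/50}\leq N_ku^{-n/10}.$$
For $t\in[1,6]$ this also implies the first bound, since $\Omega_k$ is empty unless $|x|\leq5V$.

\textbf{The case $|x^\perp|\leq R$.} By \eqref{count}, it suffices to show that each $w$ contributes a set of diameter $O(1)$. Let $Y_1,Y_2$ pass through $(t,x)$ and have the same $w$, and put $\zeta:=Y_1-Y_2$. For $t\leq t'\leq7$, the segment from $Y_1(t')$ to $Y_2(t')$ lies in $\{V\leq|x|\leq5V\}$. Its points are of the form $x+(t'-t)w+O(K^5\ell(t'-t))$. By \eqref{envelope}, we have $|\ddot\zeta|\leq\omega|\zeta|$, where $\omega(t')\lesssim K^5/\tau$ for all $t'$, and $\omega(t')\lesssim K^5\tau^2(t'-t)^{-3}$ for $t'-t\geq4R/u$. Thus
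$$\int_t^7(t'-t)\,\omega(t')\,dt'\lesssim K^5\tau u^{1/2}\ll1.$$
Since $\zeta(t)=0$, it follows that $|\dot\zeta(t)|\leq2|\dot\zeta(7)|\leq4$.
\end{proof}

\subsection{The braking field}
Fix $b\in W_{k+1}$. The velocity of the stream $w\in W_k$ relative to $X_b$ is $c_w(s):=w-\dot X_b(s)$. It satisfies $u\leq|c_w|\leq2V$ and $|\dot c_w|\lesssim V$. Let $\mathcal H$ be the space of harmonic polynomials of degree at most two that vanish at the origin, with the norm $\|p\|:=|\nabla p(0)|+|\nabla^2p|$.

\begin{lemma}\label{lem_split}
There are linear maps $p\mapsto p_w$ of $\mathcal H$, depending smoothly on $s$, such that
$$c_w\cdot\nabla p_w=0,\qquad\frac1{N_k}\sum_{w\in W_k}p_w=p,\qquad\|p_w\|+\|\partial_sp_w\|\lesssim K^2\|p\|.$$
\end{lemma}

\begin{proof}
Fix a triple $(w_1,w_2,w_3)$, and write $c_j:=c_{w_j}$. Let $\lambda_i$ be the linear forms with $\lambda_i(w_j)=\delta_{ij}$ that vanish on the orthogonal complement of the triple. Then $|\lambda_i|\lesssim1/u$ and $\lambda_i(c_j)=\delta_{ij}$.

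Put $\Pi_jx:=x-\lambda_j(x)c_j$. The maps $\Pi_1$, $\Pi_2$, and $\Pi_1\Pi_2=\Pi_1+\Pi_2-\mathrm{Id}$ are $O(K)$, and so are their derivatives in $s$. Since $p$ has degree at most two, $p=q_1+q_2+q_3$ with
$$q_1:=p\circ\Pi_1,\qquad q_2:=p\circ\Pi_2-p\circ\Pi_1\Pi_2,\qquad q_3:=\nabla^2p(c_1,c_2)\,\lambda_1\lambda_2.$$
Each $q_j$ is constant in the direction $c_j$. Choose a unit vector $e$ orthogonal to $b,w_1,w_2,w_3$, and set
$$p_{w_j}(x):=3\big(q_j(x)-\tfrac12(\Delta q_j)(e\cdot x)^2\big).$$
These three polynomials are harmonic, and their sum is $3p$ because $\Delta p=0$.
\end{proof}

We next realize $\nabla p$ as the field inside hollow cylinders of positive charge. Fix smooth non-negative functions $\beta,\psi,\gamma$ as follows. The functions $\beta$ on $\R$ and $\psi$ on $\R^n$ have integral one and are supported in the unit ball. The function $\gamma$ is radial, is supported in $\{1/2\leq|x|\leq3\}$, and equals $1$ on $\{1\leq|x|\leq2\}$. Let $\nu:=c_w/|c_w|$, let $P$ be the orthogonal projection onto $\nu^\perp$, and let $\Delta'$ be the Laplacian of $\nu^\perp$. Define
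$$g_w[p](s,y):=\frac{|c_w|}{\ell^2}\,\beta\Big(\frac{y\cdot\nu}\ell\Big)\,\Big(C_0K^2\|p\|\,\gamma+\Delta'(\chi p_w)\Big)\Big(\frac{Py}\ell\Big).$$
The function $\Delta'(\chi p_w)$ is supported where $\gamma=1$. So $g_w[p]\geq0$ for a large constant $C_0$. This function is supported where $|y|\leq4\ell$ and $|Py|\geq\ell/2$, and
\begin{equation}\label{gbound}
|\nabla_y^jg_w[p]|\lesssim VK^2\|p\|\,\ell^{-2-j}\qquad(0\leq j\leq m).
\end{equation}

For $r\in\R$ and $|\xi|\leq\ell/4$, define
$$\Gamma[p](s,r,\xi):=\frac1{N_k}\sum_{w\in W_k}\int G\big(\xi-y-rc_w(s)\big)\,g_w[p](s,y)\,dy.$$
Integrating the term $w$ in $r$ gives the field of the cylindrical density
$$\ell^{-1}\big(C_0K^2\|p\|\gamma+\Delta'(\chi p_w)\big)(Py/\ell).$$
By Newton's theorem in $\nu^\perp$, the radial part creates no field in the cavity. The other part has the potential $\ell\,(\chi p_w)(Py/\ell)$. By Lemma \ref{lem_split}, we obtain
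\begin{equation}\label{exact}
\int_\R\Gamma[p](s,r,\xi)\,dr=(\nabla p)(\xi/\ell).
\end{equation}
For functions of $\xi$, we use the norm $\tn{\cdot}:=\sum_{j\leq2}\ell^j\sup_{|\xi|\leq\ell/4}|\nabla^j_\xi\cdot|$. On the support of $g_w[p]$, we have $|\xi-y-rc_w|\gtrsim\ell+u|r|$. By \eqref{gbound},
\begin{equation}\label{Gammabound}
\tn{\Gamma[p](s,r)}\lesssim K^3\|p\|\,\tau^{-1}\jb{r/\tau}^{1-n}.
\end{equation}

Given a continuous curve $\p:[2,5]\to\mathcal H$, let $f[b,\p]\geq0$ be the solution of the linear Vlasov equation with force $\F$ such that
$$f[b,\p](7,x,v)=\frac1{N_k}\sum_{w\in W_k}\psi(v-w)\int_2^5g_w[\p(s)]\big(s,\,x-X_b(s)-(7-s)v\big)\,ds.$$
It is carried by characteristics of layer $k$. Let $S[\p](t,\xi)$ be its Coulomb field at the point $X_b(t)+\xi$.

\begin{lemma}\label{lem_field}
For $1\leq t\leq6$, the density of $f[b,\p](t)$ vanishes near the ball $|x-X_b(t)|\leq\ell/4$, and
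$$\tn{S[\p](t)-\textstyle\int_2^5\Gamma[\p(s)](s,t-s)\,ds}\lesssim K^8\tau\sup_s\|\p(s)\|.$$
\end{lemma}

\begin{proof}
Since the flow preserves measure,
$$S[\p](t,\xi)=\frac1{N_k}\sum_w\iiint G\big(X_b(t)+\xi-Y(t)\big)\,g_w[\p(s)](s,y)\,\psi(v-w)\,dv\,dy\,ds,$$
where $Y$ has the label $(b,w,s,y,v)$. Put $r:=t-s$ and $D:=\ell+u|r|$. By Lemma \ref{lem_char}(i) and Taylor's formula for $X_b$, we have $Y(t)-X_b(t)=y+rc_w(s)+\varepsilon$, where
$$|\varepsilon|\lesssim K^5\tau D+Vr^2\lesssim K^5\tau D^2/\ell,\qquad|\varepsilon^\perp|\lesssim K^5\tau D.$$
We claim that $|\xi-y-rc_w-\theta\varepsilon|\gtrsim D$ for $0\leq\theta\leq1$. If $|r|\leq20\tau$, this holds because $|\varepsilon|\ll\ell$. Otherwise, the projection of this vector onto $H_k$ already has length $\gtrsim u|r|$.

The claim gives the first assertion. By the mean value theorem and \eqref{gbound}, deleting $\varepsilon$ changes the integrand in $s$, in the norm $\tn\cdot$, by
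$$\lesssim VK^2\|\p(s)\|\,\ell^{n-2}\,D^{-n}\,K^5\tau D^2/\ell\lesssim K^8\|\p(s)\|\jb{r/\tau}^{2-n}.$$
Integrating in $s$ completes the proof.
\end{proof}

The natural choice is $\p^0_b(s)(x):=\ddot X_b(s)\cdot x$. The resulting error is too large for (A3), so we correct it once. Put $S^0:=S[\p_b^0]-\ddot X_b$, and define $\p^1_b$ by
$$\nabla\p^1_b(s)(x):=-S^0(s,0)-\ell\,\nabla S^0(s,0)\,x\qquad(2\leq s\leq5).$$
The matrix $\nabla S^0(s,0)$ is symmetric and trace-free, because the cavity is empty. So $\p^1_b(s)\in\mathcal H$.

\begin{proposition}\label{prop_brake}
We have $\|\p^1_b\|\lesssim K^9\ell$. For $1\leq t\leq6$, the function $S:=S^0+S[\p_b^1]$ satisfies
$$\sup_{|\xi|\leq\ell/4}|\nabla^2S(t,\xi)|\lesssim K^{-3},\qquad\Big|\int_1^tS(t',0)\,dt'\Big|+\Big|\int_1^t\nabla S(t',0)\,dt'\Big|\lesssim\frac{K^{47}}u.$$
\end{proposition}

\begin{proof}
We extend both curves by zero outside $[2,5]$, and write $\Gamma^i(s,r):=\Gamma[\p^i_b(s)](s,r,\cdot)$.

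\textbf{The main term.} The curve $\p^0_b$ is supported in $[3,4]$, and $\|\p^0_b\|+\|\partial_s\p^0_b\|\lesssim V$. We have $|\dot\nu|\lesssim K$ and $|r\dot c_w|\lesssim K(\ell+u|r|)$. Together with Lemma \ref{lem_split}, this shows that $\Gamma^0$ is Lipschitz in $s$, with
$$\tn{\partial_s\Gamma^0(s,r)}\lesssim K^4V\tau^{-1}\jb{r/\tau}^{1-n}.$$
By \eqref{exact}, we have $\int\Gamma^0(t,r)\,dr=\ddot X_b(t)$. Hence $\int\Gamma^0(t-r,r)\,dr$ differs from $\ddot X_b(t)$ by $O(K^4V\tau)$. Lemma \ref{lem_field} now gives
$$\tn{S^0(t)}\lesssim K^8V\tau=K^9\ell,$$
which also bounds $\|\p^1_b\|$. If $t\in[1,6]\setminus[2,5]$, then $\ddot X_b(t)=0$, and the particles of $f[b,\p^0_b]$ are at distance $\gtrsim u$ from the cavity. For these times, \eqref{gbound} gives $\tn{S^0(t)}\leq u^{-1}$.

\textbf{The correction.} By \eqref{Gammabound} and Lemma \ref{lem_field}, we have $\tn{S[\p^1_b]}\lesssim K^{12}\ell$. Thus $|\nabla^2S|\lesssim K^{12}/\ell=K^{-3}$.

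For each $r$, the integrals of $\Gamma^1(t'-r,r)$ and of $\Gamma^1(t',r)$ over $1\leq t'\leq t$ differ by at most $2|r|\sup_s\tn{\Gamma^1(s,r)}$. We integrate in $r$, and use \eqref{exact}, \eqref{Gammabound}, and Lemma \ref{lem_field}. This gives
$$\tn{\textstyle\int_1^t\big(S[\p^1_b](t',\xi)-(\nabla\p^1_b(t'))(\xi/\ell)\big)\,dt'}\lesssim K^8\tau\cdot K^9\ell=K^{47}/u.$$
For $t'\in[2,5]$, the value and the gradient of $(\nabla\p^1_b(t'))(\xi/\ell)$ at $\xi=0$ cancel those of $S^0(t')$. For the other times, $S^0$ is $O(1/u)$. The last estimate of the proposition follows.
\end{proof}

\subsection{Recovering the assumptions}\label{sub_closing}
We define the layer $k$ and its field by
$$f_k:=\sum_{b\in W_{k+1}}\big(f[b,\p^0_b]+f[b,\p^1_b]\big),\qquad\rho_k:=\int f_k\,dv,\qquad\widetilde E_k:=G*\rho_k.$$

\begin{proposition}\label{prop_closing}
The exponents $B_j$ can be chosen so that $(\widetilde E_k)_{k\geq1}$ is admissible for all $n\geq n_0(m)$, with $n_0(1)=10^6$. Moreover, $\|f_k(t)\|_{C^m}\leq V_k^{-1}$ in the original units, for all $t\in(0,T_0]$.
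\end{proposition}

\begin{proof}
\textbf{Size of the layer.} All the curves $\p^i_b$ have norm $O(V)$. For fixed $(x,v)$, only one $w$, one $b$, and a set of times $s$ of length $O(\tau)$ contribute to $f_k(7,x,v)$. Here we use \eqref{separated} and the inequality $|x^\perp-(7-s)v^\perp|\leq4\ell$. By \eqref{gbound},
\begin{equation}\label{fk7}
\|f_k(7)\|_{C^m}\lesssim\frac{V^2K^2\tau}{N_k\ell^2}=\frac{K^4}{N_k\tau}.
\end{equation}

In the original units, Lemma \ref{lem_char}(iii) bounds the first derivatives of the flow on the support of $f_k$. Along these characteristics, (A1) gives $|\nabla^j\F|\lesssim u^{B_j}$ for $j\geq2$. We apply Duhamel's formula to the higher variational equations, and then the chain rule. In the original units, this yields
\begin{equation}\label{fk}
\|f_k(t)\|_{C^j}\leq N_k^{-1}u^{A_j}\qquad(1\leq j\leq m).
\end{equation}
Here $A_1=2\cdot10^4$, and $A_j$ depends only on $j,B_2,\dots,B_j$. In particular, it does not depend on $n$. We may assume that $A_j$ increases with $j$, and that $A_j\geq2000(j+2)+2$.

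We now set $B_j:=A_{j-1}+1$ recursively, and $n_0(m):=\max(10^6,20A_m)$. Since $N_k\gtrsim u^{(n-3)/4}$, the last assertion of the proposition follows from \eqref{fk}.

\textbf{The far field.} The mass of $f_k$ is $\lesssim N_{k+1}V^2K^2\ell^{n-2}$, and $N_{k+1}\lesssim V^{n/4}$. Consider any part of $f_k$, and a point at distance $\gtrsim V^{1/2}$ from its support. The field of that part and its derivatives of order at most $\max(m,2)$ are then, at that point,
\begin{equation}\label{far}
\lesssim V^{n/4+3}\,\ell^n\,V^{-(n-1)/2}\leq u^{-n/5}.
\end{equation}

\textbf{Proof of (A1).} For $t\in[1,6]$, the density $\rho_k$ is supported where $2V-O(u)\leq|x|\leq4V+O(u)$. So \eqref{far} applies outside $\A_k$. In the original units, it gives $|\nabla^j\widetilde E_k|\lesssim u^{2000(j+1)-n/5}\ll u^{-1}$.

For $t\notin[1,6]$, Lemma \ref{lem_fibre} and \eqref{fk} give $\|\rho_k\|_{C^m}\lesssim u^{A_m-n/10}\ll u^{-1}$ in the original units. The same bound holds for $\widetilde E_k$, because $\rho_k$ is supported in the unit ball.

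At all times, $\|\rho_k\|_{C^j}\lesssim u^{A_j}$ in the original units. For $2\leq j\leq m$, we apply \eqref{field_log} to $\nabla^{j-1}\rho_k$ and get $|\nabla^j\widetilde E_k|\lesssim u^{A_{j-1}}\log u\ll u^{B_j}$.

\textbf{Proof of (A2).} Let $t\in[1,6]$. By \eqref{fk7} and Lemma \ref{lem_fibre}, we have $\rho_k\lesssim K^4\tau^{-1}\jb{x^\perp/\ell}^{-4}$. Integrating first along $H_{k+1}$, and using $d_k>4$, we obtain
$$(|G|*\rho_k)(x)\lesssim\frac{K^4}\tau\int_{H_k}\frac{\jb{z/\ell}^{-4}}{|x^\perp-z|^{d_k-1}}\,dz\lesssim K^4u\jb{x^\perp/\ell}^{-3}.$$
We also have $|\nabla\rho_k|\lesssim u^{A_1}$, and $\rho_k=0$ for $|x|\geq5V$. We apply \eqref{field1} with $\delta=u^{-A_1-4}$. It gives
$$|\widetilde E_k|+\ell|\nabla\widetilde E_k|\lesssim K^4u\,(\log u)\jb{x^\perp/\ell}^{-3},$$
which implies (A2).

\textbf{Proof of (A3).} In the cavity around $X_b$, the field $\widetilde E_k-\ddot X_b$ is the sum of $S$ and of the field of the particles with labels $b'\neq b$. By \eqref{separated} and Lemma \ref{lem_char}(i), these particles are at distance $\gtrsim V^{1/2}$ from the cavity, so \eqref{far} applies to them. Proposition \ref{prop_brake} now gives (A3), since $K^{47}/u\ll K^{-1}$.
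\end{proof}

\subsection{Proof of Theorem \ref{thm_blowup}}
We use the original units. By Proposition \ref{prop_closing}, the map $(E_k)\mapsto(\widetilde E_k)$ sends the set of admissible sequences into itself.

Its image is relatively compact. Indeed, for fixed $k$, the functions $f_k$ are bounded in $C^m$ and supported in a fixed compact set. Hence $\widetilde E_k$ is bounded in $C^{m,1/2}_x$. By the continuity equation, it is also uniformly Lipschitz in $t$. Interpolation and the Arzel\`a--Ascoli theorem give the claim.

The map is continuous. If a sequence of admissible fields converges, then the forces $\F$ converge locally uniformly, because (A1) controls the tails of the sums. So the flows converge. It follows that the curves $\p^1_b$, the layers $f_k$, and the fields $\widetilde E_k$ converge locally uniformly. By compactness, the derivatives of $\widetilde E_k$ converge as well.

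The Schauder--Tychonoff theorem provides a fixed point. For it, let $f:=\sum_kf_k\geq0$. The series converges in $C^m$ by Proposition \ref{prop_closing}. By Lemma \ref{lem_char}, the function $f$ has compact support on $[t_*,T_0]\times\R^{2n}$ for every $t_*>0$, because all but finitely many layers have speed $O(1)$ there. It is transported by the force $\F=\kappa x+G*\rho$. Thus $f$ is a classical solution of the repulsive system on $(0,T_0]$.

We have $\dot X_b(6)-\dot X_b(1)=-b$ in $k$-units. So (A3) with $t=6$ shows that $|E_k|\geq V_{k+1}/(10T_k)$ somewhere in $\A_k$. The other fields are bounded there, so $\|G*\rho(t)\|_\infty$ is unbounded as $t\to0$. By \eqref{field0}, so is $\|\rho(t)\|_\infty$.

Finally, $f(T_0-t,x,-v)$ is a classical solution on $[0,T_0)$ with a non-negative datum in $C^m_c(\R^{2n})$. By uniqueness, it is the maximal solution with this datum, and $T_*=T_0$.\qed

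\end{document}
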